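\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\begin{center}
{\bf Markov Chains for the Conjugacy Classes of the Finite Symplectic and Orthogonal Groups in Every Characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The conjugacy class of the unipotent part of a random element of a finite symplectic or orthogonal group is shown to be the path of an explicit Markov chain. The result holds in every characteristic, dimension and Witt type, and no classes are lumped together. Fulman's chains for the Jordan form are then built from independent geometric random variables and diagonalized. This gives Rogers-Ramanujan type identities for all odd moduli at least five.
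\end{abstract}

\begin{center}
Key words: Conjugacy class, classical group, characteristic two, Markov chain, Rogers-Ramanujan identities.
\end{center}

\section{Introduction}

An element $g$ of a finite symplectic or orthogonal group splits into primary components. Those belonging to polynomials other than $z\pm1$ are governed by general linear and unitary groups \cite{W}, and their probability theory is understood \cite{F1,F3}. Replacing $g$ by $-g$ exchanges $z+1$ and $z-1$. What remains is the \emph{unipotent part} of $g$, by which we mean its restriction to the generalized $1$-eigenspace, together with the form on that space.

Fulman \cite{F2} proved that in odd characteristic, as the dimension tends to infinity or is suitably randomized, the columns of the Jordan form of the unipotent part are generated by two alternating Markov chains $K_1,K_2$. His description excludes characteristic two and averages over the two types of orthogonal group. It also merges classes with the same Jordan form, since he found no usable formulas for separating them. He left open the diagonalization of $K_1K_2$ and $K_2K_1$, the Rogers-Ramanujan type identities that should follow from it, and an explanation of his product formulas by independent random variables.

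Later work treated Jordan forms in characteristic two. Fulman and Guralnick \cite{FG} did so for the symplectic groups. Fulman, Saxl and Tiep \cite{FST} did so for the orthogonal groups and studied the resulting measures on partitions; see also \cite{F4}. In characteristic two the Jordan form does not determine the class even over the algebraic closure. The classes themselves are described by Wall \cite{W}, Hesselink \cite{H} and Liebeck and Seitz \cite{LS}, and are parametrized in \cite{FST} by types of invariant quadratic forms. We know of no Markov chain description of them.

The main result of this paper (Theorems \ref{chain} and \ref{fixed}) is such a description, for all $q$ and for each individual symplectic or orthogonal group. Every column receives a label in $\{0,+1,-1\}$. The labelled columns determine the conjugacy class, and they form a Markov chain whose transition probabilities involve only sums of at most two products. The labels record the type of everything that remains after the earlier columns are removed, rather than the type of the blocks of one size. This is what keeps the formulas simple. We also settle the three further questions from \cite{F2} (Theorems \ref{indep}, \ref{diag} and \ref{RR}).

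The proof does not assume the classification of unipotent classes or the formulas for their sizes. It recovers them by removing one column at a time, passing alternately between symplectic transformations and bilinear forms. One direction is Wall's correspondence \cite{W}. The removal of a column is modelled on the passage between symplectic and orthogonal nilpotent orbits used by Kraft and Procesi \cite{KP}. The route from a diagonalization to Rogers-Ramanujan identities is that of \cite{F3}. Theorem \ref{indep} adapts Andrews' Durfee dissection \cite{A3}, which is used for general linear groups in \cite{Hu}.

Section \ref{classes} encodes conjugacy classes as paths and finds their weights. Section \ref{markov} gives the Markov chains and the construction from independent variables. Section \ref{rr} contains the diagonalization and the identities.

\section{Conjugacy Classes and Measures on Paths}\label{classes}

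Let $q$ be any prime power and $t=1/q$. \emph{All shifted factorials have base $t^2$}:
\[ (z)_n=(1-z)(1-zt^2)\cdots(1-zt^{2n-2}),\qquad 0\le n\le\infty. \]
Let $\bar m\in\{0,1\}$ be the residue of $m$ modulo $2$. Put $\beta_m=t^{m/2}$ for $m$ even and $\beta_m=0$ for $m$ odd. The columns of a partition $\lambda$ are $\lambda_1'\ge\lambda_2'\ge\cdots$.

Let $Q$ be a quadratic form over $F_q$ whose polar form $B(x,y)=Q(x+y)-Q(x)-Q(y)$ has rank $d$. The \emph{type} of $Q$ is $0$ if $Q$ does not vanish on the radical of $B$; this requires $q$ to be even. Otherwise $Q$ descends to a nondegenerate form in dimension $d$. For $q$ even its type is $+1$ if it is a sum of hyperbolic planes and $-1$ if not. For $q$ odd its type is the quadratic character of $(-1)^{\fl{d/2}}\det(B/2)$. The zero space has type $+1$. The type of a bilinear form $\chi$ means the type of $x\mapsto\chi(x,x)$.

We use Witt's extension theorem and the following standard facts \cite{T,M}.
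\begin{enumerate}
\item[(F1)] Nondegenerate quadratic forms are classified by dimension and type. Type is multiplicative on an orthogonal sum in which one summand has even dimension.
\item[(F2)] If $q$ is even and $\psi$ is a nontrivial additive character, then $\sum_{x\in V}\psi(Q(x))=\mathrm{type}(Q)\,q^{\dim V-d/2}$.
\item[(F3)] A proportion $\prod_{r=1}^m(1-t^r)/(t^2)_{\fl{m/2}}$ of the symmetric $m\times m$ matrices are nondegenerate. For $q$ odd, a fraction $(1+\epsilon\beta_m)/2$ of these have type $\epsilon$. For $q$ even, a fraction $\beta_m^2$ of them are alternating; the alternating ones are all congruent, and so are the others.
\end{enumerate}

A \emph{symplectic module} $(V,\omega,g)$ is a symplectic space with a unipotent isometry. An \emph{orthogonal module} $(V,Q,g)$ is defined likewise, with $B$ nondegenerate. (For $q$ even this forces even dimension; the odd dimensional orthogonal groups are then isomorphic to symplectic groups.) Isomorphism classes of modules are unipotent conjugacy classes, and automorphism groups are centralizers.

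A nondegenerate bilinear form $\chi$ on a space $W$ has an \emph{asymmetry} $h$, defined by
\[ \chi(hx,y)=\chi^T(x,y):=\chi(y,x). \]
It is an isometry of $\chi$. Call $(W,\chi)$ a \emph{bilinear module} if $h$ is unipotent. The Jordan form $\lambda$ of a module is that of $g$ or $h$, and its \emph{height} is $\lambda_1'$, the dimension of the fixed space. We write $N=g-1$.

\subsection{Symplectic groups}

If $g$ is an isometry of $(V,\omega)$, then
\begin{equation}\label{isom}
\omega(Nx,y)+\omega(x,Ny)+\omega(Nx,Ny)=0
\end{equation}
and $\ker N=(NV)^\perp$. The \emph{Wall form} of $g$ is the nondegenerate form $\chi(Nx,Ny)=\omega(x,Ny)$ on $W=NV$. By \eqref{isom}, $\chi^T-\chi=\omega|_W$, and the asymmetry of $\chi$ is $g|_W$.

Conversely, let $W\subseteq V$ carry a nondegenerate form $\chi$ with $\chi^T-\chi=\omega|_W$. Define $N:V\to W$ by $\chi(Nx,w)=\omega(x,w)$ for all $w\in W$. Then $N$ is onto and satisfies \eqref{isom}. So isometries correspond bijectively to such pairs $(W,\chi)$.

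\begin{lemma}\label{sp}
Let $Y$ be a bilinear module of height $b$, and put $m=a-b$. A symplectic module $X$ of height $a$ with Wall form isomorphic to $Y$ exists if and only if $m$ is even and nonnegative. It is then unique up to isomorphism, and
\[ |\Aut X|=q^{\binom{a+1}2}(t^2)_{m/2}\,|\Aut Y|. \]
\end{lemma}

\begin{proof}
Write $Y=(W,\chi)$ and let $V$ be symplectic of dimension $\dim W+a$. The elements of $Sp(V)$ in question correspond to isometric embeddings of $(W,\chi^T-\chi)$ in $V$, modulo $\Aut Y$. The radical of $\chi^T-\chi$ is $\ker(h-1)$, of dimension $b$. After splitting off a nondegenerate complement, it must embed as a totally isotropic subspace of a symplectic space of dimension $2b+m$. This gives the existence criterion.

By Witt's theorem $Sp(V)$ is transitive on the embeddings. The stabilizer of one of them has order $q^{\binom{b+1}2+bm}|Sp(m,q)|$, and $|Sp(m,q)|=q^{\binom{m+1}2}(t^2)_{m/2}$.
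\end{proof}

\subsection{Orthogonal groups}

For $q$ odd, orthogonal modules and bilinear modules are the same thing. Indeed, $(W,\chi)$ gives $Q(x)=\chi(x,x)$ and $g=h$, with nondegenerate polar form $B(x,y)=\chi((1+h)x,y)$. The inverse construction is $\chi(x,y)=B((1+g)^{-1}x,y)$.

For $q$ even, an orthogonal module is a symplectic module together with a $g$-invariant quadratic form whose polar form is $\omega$. We call these \emph{invariant forms} for short. They are counted, with and without signs, in \cite[Section 2]{FST}. We need the following version.

\begin{lemma}\label{orth}
Let $q$ be even. Let $X$ be a symplectic module of height $a$ whose Wall form has height $b$ and type $\tau$. Then $X$ has $q^a$ invariant forms, and a fraction $(1+\sigma\tau\beta_{a-b})/2$ of them have type $\sigma=\pm1$. The group $\Aut X$ is transitive on those of each type.
\end{lemma}

\begin{proof}
Since $Q(gv)-Q(v)=Q(Nv)+\omega(v,Nv)$, a form $Q$ polarizing to $\omega$ is invariant exactly when $Q(w)=\chi(w,w)$ on $NV$. Quadratic forms with the same polar form differ by the square of a linear functional. Hence invariant forms exist, and they are the forms $Q+\ell^2$ with $\ell\in(V/NV)^*$.

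Let $n=\dim V$. Averaging (F2) over $\ell$ shows that their mean type is
\[ q^{-n/2}\sum_{w\in NV}\psi(\chi(w,w))=q^{-n/2}\,\tau\, q^{\,n-a-(n-a-b)/2}=\tau\beta_{a-b}. \]
Finally, let $Q_1,Q_2$ be invariant forms of the same type. By Witt's theorem the identity map of $NV$ extends to an isometry $(V,Q_1)\to(V,Q_2)$. This map preserves $\omega$ and the pair $(NV,\chi)$, so it commutes with $g$.
\end{proof}

\subsection{Bilinear forms}

The \emph{quotient} of a bilinear module $(W,\chi)$ is the symplectic module $W/\ker(h-1)$, with the form induced by $\chi^T-\chi$ and the isometry induced by $h$. The next lemma is the key step.

\begin{lemma}\label{bil}
Let $Y=(V,\omega,g)$ be a symplectic module of height $b$. A bilinear module with quotient $Y$ has height $a\ge b$. Fix such an $a$ and put $m=a-b$. Up to isomorphism, there is one bilinear module $X$ of height $a$ with quotient $Y$ for each case below in which $r\ne0$, there are no others, and
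\[ \frac1{|\Aut X|}=\frac{t^{\binom a2}}{(t^2)_{\fl{m/2}}}\cdot\frac r{|\Aut Y|}. \]
\begin{enumerate}
\item $q$ is odd, $X$ has type $\sigma=\pm1$, and $r=(1+\sigma\tau\beta_m)/2$, where $\tau$ is the type of the Wall form of $Y$.
\item $q$ is even, $X$ has type $0$, and $r=1-\beta_m^2$.
\item $q$ is even, $\chi(x,x)$ is the pullback of a member of a given $\Aut Y$-orbit $\mathcal O$ of invariant forms, and $r=\beta_m^2\,t^b|\mathcal O|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=\dim V$ and fix a surjection $\pi:W\to V$ whose kernel $U$ has dimension $a$. Let $\Gamma$ be the group of elements of $GL(W)$ that preserve $U$ and induce an automorphism of $Y$. Then $|\Gamma|=q^{an}|GL(a,q)||\Aut Y|$. The modules sought correspond to the $\Gamma$-orbits of nondegenerate forms $\chi$ on $W$ with $\chi^T-\chi=\pi^*\omega$ and $\pi h=g\pi$. For each of them, $1/|\Aut X|$ is the orbit size divided by $|\Gamma|$.

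\emph{Step 1: the asymmetry.} For such a form, $h-1=\iota\pi$ where $\iota:V\to W$ is injective and $\pi\iota=N$. A lift $\iota$ of $N$ is injective exactly when its restriction $\ker N\to U$ is. So $a\ge b$, and there are $q^{an}\prod_{j=m+1}^a(1-t^j)$ choices of $\iota$.

The group $\Gamma$ is transitive on these choices. To see this, take two choices $\iota,\iota'$, write $V=\ker N\oplus V_1$, and write $W=U\oplus\iota V_1\oplus C$. Define $\gamma$ on $U$ to be an automorphism with $\gamma\iota=\iota'$ on $\ker N$. Let it be $\iota'\iota^{-1}$ on $\iota V_1$ and the identity on $C$. Then $\pi\gamma=\pi$ and $\gamma\iota=\iota'$. From now on $\iota$ is fixed.

\emph{Step 2: the forms.} We need the nondegenerate solutions of
\begin{equation}\label{lin}
\chi^T-\chi=\pi^*\omega,\qquad \chi(\iota v,y)=\omega(v,\pi y).
\end{equation}
The second equation prescribes $\chi$ on $\iota V\times W$, and by \eqref{isom} it implies the first on $\iota V\times\iota V$. The first equation then prescribes $\chi$ on $W\times\iota V$, and it can be solved on a complement of $\iota V$. So the solutions of \eqref{lin} form a coset of the space of symmetric forms on $W_0=W/\iota V$, which has $q^{\binom{a+1}2}$ elements.

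Put $R=U\cap\iota V=\iota(\ker N)$ and $U_0=U/R\subseteq W_0$, so that $\dim U_0=m$. For $z\in U$ we have $\chi(z,\cdot)=\chi(\cdot,z)$, and this functional vanishes on $\iota V$. Thus $\chi$ induces a symmetric form $S$ on $U_0$. It is uniformly distributed as $\chi$ runs over the solutions of \eqref{lin}. Since $\ker N=(NV)^\perp$, we also have
\begin{equation}\label{dual}
z\mapsto\chi(z,\cdot)\ \text{ is an isomorphism }\ R\to\big(W/(U+\iota V)\big)^*=(W_0/U_0)^*.
\end{equation}
By \eqref{lin} the right kernel of $\chi$ lies in $U$. It then follows from \eqref{dual} that $\chi$ is nondegenerate if and only if $S$ is.

Consider a family of congruence classes making up a fraction $r$ of the nondegenerate forms $S$. By (F3), the number of forms $\chi$ (for all $\iota$) with $S$ in this family, divided by $|\Gamma|$, is
\begin{equation}\label{mass}
\frac{t^{\binom a2}\,r}{(t^2)_{\fl{m/2}}\,|\Aut Y|}.
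\end{equation}

\emph{Step 3: the orbits.} An invertible map $\gamma=1+f$, with $f:W\to U$ linear and zero on $\iota V$, fixes $\iota$ and satisfies $\pi\gamma=\pi$. Such maps induce all of $GL(U_0)$. So if $\chi$ and $\chi'$ have congruent forms $S$, we may assume that these forms are equal. Then $\delta=\chi'-\chi$ is a symmetric form on $W_0$ that vanishes on $U_0\times U_0$.

If $f$ takes values in $R$, then $f^2=0$, and $\gamma$ changes $\chi$ by $\kappa+\kappa^T$, where $\kappa(x,y)=\chi(fx,y)$. By \eqref{dual}, $\kappa$ can be any bilinear form on $W_0$ that vanishes on $W_0\times U_0$. Choose a basis of $W_0$ beginning with a basis of $U_0$, and take $\kappa$ upper triangular. This shows that $\chi$ and $\chi'$ are in the same orbit whenever $q$ is odd or $\delta$ is alternating.

Suppose that $q$ is odd. Then the orbits correspond to the types $\epsilon$ of $S$. For the quadratic form $\chi(x,x)$, the subspace $R$ is totally singular and $R^\perp=U+\iota V$. Moreover $R^\perp/R$ is the orthogonal sum of $U_0$ and $\iota V/R$. The latter has type $\tau$, because $\chi(\iota v,\iota v)=\omega(v,Nv)$. By (F1), $\sigma$ and $\epsilon$ determine each other, and $\sigma=\epsilon\tau$ when $m$ is even. Case 1 now follows from \eqref{mass} and (F3).

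Suppose that $q$ is even. Then $X$ has type $0$ exactly when $S$ is not alternating, and $\delta(x,x)=\ell(x)^2$ for some $\ell\in(W_0/U_0)^*=(V/NV)^*$. If $S$ is not alternating, choose $z\in U$ with $\chi(z,z)=1$ and put $f(x)=\ell(x)z$. Then $\gamma$ fixes $S$ and adds $\ell(x)^2$ to $\chi(x,x)$. This reduces us to alternating $\delta$. So these forms make up one orbit, which gives case 2.

If $S$ is alternating, then $\chi(x,x)=Q(\pi x)$ for an invariant form $Q$ of $Y$. Maps with $\pi\gamma=\pi$ do not change $Q$, so by the above two forms with the same $Q$ lie in the same orbit. Adding $\ell\otimes\ell$ to $\chi$ fixes $S$ and replaces $Q$ by $Q+\ell^2$. Hence $Q$ is uniformly distributed over the $q^b$ invariant forms, which gives case 3.
\end{proof}

\subsection{Classes as paths}

Symplectic modules, and for $q$ even also orthogonal modules, are said to be of \emph{kind 1}. Bilinear modules are of \emph{kind 2}. The \emph{label} of a module is defined as follows.
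\begin{itemize}
\item The label of a bilinear or orthogonal module is its type.
\item The label of a symplectic module is the type of its Wall form if $q$ is odd, and is $0$ if $q$ is even.
\end{itemize}
The \emph{state} of a module is the pair (height, label).

For $X$ of kind 1, let $\partial X$ be its Wall form. For $X$ of kind 2, let $\partial X$ be its quotient. When $q$ is even and $X$ has nonzero type, we equip this quotient with the invariant form induced by $\chi(x,x)$. In every case $\partial$ changes the kind and deletes the first column of the Jordan form. The \emph{path} of $X$ is the sequence $x_1,x_2,\dots$ of states of $X,\partial X,\partial^2X,\dots$. The height of $x_j$ is $\lambda_j'$, and eventually $x_j=(0,+1)$.

Fix $0<u<\sqrt q$. Give $X$ the weight $w(X)=u^{\dim X}/|\Aut X|$, with one exception: for an orthogonal module of height $a$ in even characteristic, multiply this by $t^a$. For $m=a-b\ge0$ put
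\[ T_1(a,b)=\frac{u^at^{\binom{a+1}2}}{(t^2)_{m/2}}\quad(m\text{ even}),\qquad
T_2(a,b)=\frac{u^at^{\binom a2}}{(t^2)_{\fl{m/2}}}. \]
All other entries are $0$. Define $\cT_i\big((a,\sigma),(b,\tau)\big)=T_i(a,b)\rho_i$, where $\delta_{\sigma\tau}$ is the Kronecker delta and
\[ \begin{array}{l|cc}
 & \rho_1&\rho_2\\ \hline
q\text{ odd}&\delta_{\sigma\tau}&(1+\sigma\tau\beta_m)/2\\
q\text{ even},\ \sigma=0&1&\delta_{\sigma\tau}(1-\beta_m^2)\\
q\text{ even},\ \sigma=\pm1&(1+\sigma\tau\beta_m)/2&\delta_{\sigma\tau}\beta_m^2
\end{array} \]
Labels range over $\{\pm1\}$ for $q$ odd and over $\{0,\pm1\}$ for $q$ even.

\begin{theorem}\label{paths}
Taking paths is a bijection from the isomorphism classes of modules of kind $i$ to the sequences of states which are eventually $(0,+1)$ and for which
\[ \cT_i(x_1,x_2)\,\cT_{3-i}(x_2,x_3)\,\cT_i(x_3,x_4)\cdots \]
is nonzero. This product equals $w(X)$.
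\end{theorem}

\begin{proof}
Let $q$ be even, and let $\mathcal O$ be the orbit of an invariant form $Q$ on a symplectic module $Y$ of height $b$. Then $w(Y,Q)=t^b|\mathcal O|\,w(Y)$.

With this observation, Lemmas \ref{sp}--\ref{bil} say the following for every $q$. Let $Y$ have kind $3-i$ and state $y$. A module $X$ of kind $i$ and state $x$ with $\partial X\cong Y$ exists exactly when $\cT_i(x,y)\ne0$. It is then unique, and $w(X)=\cT_i(x,y)w(Y)$. The only module of a given kind with state $(0,+1)$ is zero and has weight $1$. Induction completes the proof.
\end{proof}

For example, the six unipotent classes of $Sp(4,q)$ with $q$ even are as follows.
\[ \begin{array}{lll}
\lambda&\text{path}&\text{centralizer order}\\ \hline
(1^4)&(4,0),(0,+),\dots&q^{10}(1-t^2)(1-t^4)\\
(2,1^2)&(3,0),(1,0),(0,0),(0,+),\dots&q^6(1-t^2)\\
(2^2)&(2,0),(2,+),(0,+),\dots&q^6(1-t^2)\\
(2^2)&(2,0),(2,0),(0,0),(0,+),\dots&q^4\\
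(4)&(1,0),(1,\pm),(1,\pm),(1,0),(0,0),(0,+),\dots&2q^2
\end{array} \]

Summing out the labels recovers the known formulas for Jordan forms \cite{F2,FG,FST}.

\begin{cor}\label{jordan}
The sum of $u^{\dim X}/|\Aut X|$ over the modules with Jordan form $\lambda$ is
\[ \begin{array}{ll}
T_1(\lambda_1',\lambda_2')\,T_2(\lambda_2',\lambda_3')\cdots&\text{for symplectic modules},\\
T_2(\lambda_1',\lambda_2')\,T_1(\lambda_2',\lambda_3')\cdots&\text{for orthogonal modules, $q$ odd},\\
q^{\lambda_1'}\,T_1(\lambda_1',\lambda_2')\,T_2(\lambda_2',\lambda_3')\cdots&\text{for orthogonal modules, $q$ even}.
\end{array} \]
For $q$ even, requiring the label of $x_{2j}$ to be nonzero, or zero, inserts a factor $\beta_m^2$, or $1-\beta_m^2$, where $m=\lambda_{2j}'-\lambda_{2j+1}'$. Such conditions may be imposed simultaneously.
\end{cor}

\begin{proof}
Sum over the signs of the nonzero labels from left to right, using $\sum_{\sigma=\pm1}(1+\sigma\tau\beta_m)/2=1$.
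\end{proof}

\section{Markov Chain Description}\label{markov}

Put $\theta_r=u^{2\bar r}t^r$ and $D_a=\prod_{r=1}^a(1-\theta_r)=(t^2)_{\fl{a/2}}(u^2t)_{\ce{a/2}}$. Define
\[ p_1(a)=\frac{u^{a+\bar a}t^{\binom{a+1}2}}{D_a},\qquad
p_2(a)=\frac{u^at^{\binom a2}}{D_a},\qquad
p_0(2n)=\frac{u^{2n}t^{2n^2}}{(t^2)_n(u^2t^2)_n}, \]
and $p_0(2n+1)=0$. Let $T_0(a,b)=t^{-a/2}T_1(a,b)$. The chains of \cite{F2} are
\[ K_i(a,b)=T_i(a,b)\,p_{3-i}(b)/p_i(a),\qquad i=1,2. \]
We use the classical Durfee square identity
\begin{equation}\label{cauchy}
\sum_{k=0}^n\frac{z^kt^{2k(k-1)}}{(t^2)_k(t^2)_{n-k}(z)_k}=\frac1{(t^2)_n(z)_n},\qquad 0\le n\le\infty,\quad 0<z<1.
\end{equation}

\begin{lemma}\label{ident}
We have $T_1p_2=p_1$, $T_2p_1=p_2$ and $T_0p_0=p_0$. For $\delta\in\{0,1\}$,
\begin{equation}\label{sums}
\sum_ap_1(a)=\frac1{(u^2t)_\infty},\qquad
\sum_{\bar a=\delta}p_2(a)=\frac{u^\delta}{(u^2t)_\infty},\qquad
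\sum_ap_0(a)=\frac1{(u^2t^2)_\infty}.
\end{equation}
For $a\ge1$ and $m=a-b\ge0$,
\begin{equation}\label{split}
\beta_m^2K_2(a,b)=\theta_aK_1(a,b),\qquad (1-\beta_m^2)K_2(a,b)=(1-\theta_a)K_2(a-1,b).
\end{equation}
\end{lemma}

\begin{proof}
With $z=u^2t^{1+2\delta}$, substitution gives
\begin{equation}\label{K1}
K_1(2n+\delta,2k+\delta)=\frac{(t^2)_n(z)_n\,z^kt^{2k(k-1)}}{(t^2)_k(t^2)_{n-k}(z)_k}.
\end{equation}
So \eqref{cauchy} says that $K_1$ is stochastic, and its case $n=\infty$ is the second sum in \eqref{sums}. Taking $z=u^2t^2$ in \eqref{cauchy} gives both claims about $p_0$.

Next, $K_2(a,b)=D_ap_1(b)/(t^2)_{\fl{m/2}}$ and $p_1(b)=u^{\bar b}t^bp_2(b)$, from which \eqref{split} is immediate. Adding the two equations in \eqref{split} shows by induction on $a$ that $K_2$ is stochastic. Letting $a\to\infty$ in $\sum_bK_2(a,b)=1$ gives the first sum in \eqref{sums}.
\end{proof}

Let $H_i(x)$ be the total weight of the modules of kind $i$ with state $x$. The next theorem refines the fixed space formulas of Rudvalis and Shinoda \cite{RS} and of \cite{F2}.

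\begin{theorem}\label{H}
The functions $H_i(a,\sigma)$ are
\[ \begin{array}{l|cc}
 &H_1(a,\sigma)&H_2(a,\sigma)\\ \hline
q\text{ odd}&\frac12\big(p_1(a)+\sigma t^{a/2}p_0(a)\big)&\frac12\big(p_2(a)+\sigma p_0(a)\big)\\[2pt]
q\text{ even},\ \sigma=0&p_1(a)&(1-\theta_a)p_2(a)\\[2pt]
q\text{ even},\ \sigma=\pm1&\frac12\big(p_1(a)+\sigma t^{a}p_0(a)\big)&\frac12\big(\theta_ap_2(a)+\sigma t^{a/2}p_0(a)\big)
\end{array} \]
\end{theorem}

\begin{proof}
Theorem \ref{paths} gives $H_i=\cT_iH_{3-i}$ as power series in $u$. A row of $\cT_i$ of height $a$ is divisible by $u^a$. So these equations determine $H_1$ and $H_2$ from their values at height $0$, where the table is correct.

It remains to check that the table satisfies the equations. With $m=a-b$,
\begin{equation}\label{twist}
\beta_mT_2=T_0\,t^{-b/2},\qquad\beta_mT_1=t^aT_0\,t^{-b/2},\qquad\beta_m^2T_2=t^{a/2}T_0\,t^{-b},
\end{equation}
where all matrices are evaluated at $(a,b)$. The terms involving $p_0$ therefore match because $T_0p_0=p_0$. The other terms match because $T_1p_2=p_1$, $T_2p_1=p_2$ and, by \eqref{split},
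\[ \sum_b\beta_{a-b}^2T_2(a,b)p_1(b)=\theta_ap_2(a). \]
The resulting series converge for $u^2<q$.
\end{proof}

Let $G$ stand for $Sp$ or $O$. Let $I_G(a,\sigma)$ be the sum of $u^{\dim X}/|\Aut X|$ over the symplectic, respectively orthogonal, modules with state $(a,\sigma)$. Thus $I_{Sp}=H_1$, restricted to $\sigma=0$ when $q$ is even. For $\sigma=\pm1$, $I_O(a,\sigma)$ is $H_2(a,\sigma)$ when $q$ is odd and $q^aH_1(a,\sigma)$ when $q$ is even.

Put $e=1$ for $q$ odd and $e=2$ for $q$ even. By \eqref{sums}, the totals $Z_G=\sum_xI_G(x)$ and the signed orthogonal total are
\begin{equation}\label{Z}
Z_{Sp}=\frac1{(u^2t)_\infty},\qquad Z_O=\frac{1+u^e}{(u^2t)_\infty},\qquad
\sum_{a,\sigma}\sigma I_O(a,\sigma)=\frac1{(u^2t^2)_\infty}.
\end{equation}
Hence
\[ M_{G,u}(X)=\frac{u^{\dim X}}{Z_G\,|\Aut X|} \]
is a probability measure on the unipotent conjugacy classes of all the groups in the family. For $q$ odd it is the measure called $M^\pm_{G,u}$ in \cite{F2}.

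On the states with $H_i(x)>0$, define
\[ \cK_i(x,y)=\frac{\cT_i(x,y)H_{3-i}(y)}{H_i(x)}. \]
Let the \emph{initial kind} $i$ be $2$ if $G=O$ and $q$ is odd, and $1$ otherwise.

\begin{theorem}\label{chain}
Choose $x_1$ with probability $I_G(x_1)/Z_G$. Generate $x_2,x_3,\dots$ by applying $\cK_i,\cK_{3-i},\cK_i,\dots$ in turn. With probability one the result is the path of a conjugacy class, and this class has law $M_{G,u}$.
\end{theorem}

\begin{proof}
The matrices $\cK_i$ are stochastic because $H_i=\cT_iH_{3-i}$. By Theorem \ref{paths}, the probability of the path of $X$ telescopes to
\[ \frac{I_G(x_1)}{Z_G}\cdot\frac{w(X)}{H_i(x_1)}=M_{G,u}(X). \]
These probabilities sum to one.
\end{proof}

For a single group the chain also keeps track of the remaining dimension. Write $[u^d]$ for coefficient extraction and put
\[ \cK_i^{(d)}(x,y)=\frac{[u^d]\,\cT_i(x,y)H_{3-i}(y)}{[u^d]\,H_i(x)}. \]
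Each coefficient here is a sum of at most two products, since by the $q$-binomial theorem
\[ [u^{2l}]\,\frac1{(u^2t^c)_k}=t^{cl}\,\frac{(t^{2k})_l}{(t^2)_l}. \]
Define $\nu_n$ and $\nu_n^\pm$ by
\begin{equation}\label{nu}
\sum_n\nu_nu^n=\frac{(u^2t)_\infty}{1-u^2},\qquad
\sum_n\nu_n^\pm u^n=\frac12\left(\frac{(u^2t)_\infty}{1-u^e}\pm(u^2t^2)_\infty\right).
\end{equation}

\begin{theorem}\label{fixed}
Let $q$ be any prime power, and let $g$ be uniform in $Sp(n,q)$ or in $O^\epsilon(n,q)$. Choose $d_1$ and $x_1=(a_1,\sigma)$ with probability
\[ \nu_{n-d_1}\,[u^{d_1}]I_{Sp}(x_1),\qquad\text{respectively}\qquad
\nu_{n-d_1}^{\epsilon\sigma}\,[u^{d_1}]I_O(x_1). \]
Given $d_j$ and a state $x_j$ of height $a_j$, choose $x_{j+1}$ by $\cK_{i_j}^{(d_j)}$ and put $d_{j+1}=d_j-a_j$. Here $i_1,i_2,\dots$ alternate, starting from the initial kind. Then $x_1,x_2,\dots$ has the law of the path of the unipotent part of $g$.

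Conditioning on $d_1=n$ gives the class of a uniform unipotent element. As $n\to\infty$, with either type $\epsilon$, the law of the unipotent part converges in total variation to $M_{G,1}$.
\end{theorem}

\begin{proof}
For the moment, let $\nu_n$ and $\nu_n^\pm$ denote the proportions of elements without eigenvalue $1$ in $Sp(n,q)$ and $O^\pm(n,q)$. Set $\nu_0=\nu_0^+=1$, and set the proportion equal to $0$ when the group does not exist. The space is the orthogonal sum of the generalized $1$-eigenspace of $g$ and its complement. Counting embeddings of a module $X$ of dimension $d$ by Witt's theorem, we find that the unipotent part is isomorphic to $X$ with probability
\begin{equation}\label{prob}
\nu_{n-d}/|\Aut X|,\qquad\text{respectively}\qquad\nu_{n-d}^{\epsilon\sigma}/|\Aut X|,
\end{equation}
where $\sigma$ is the type of $X$. Indeed, if $n-d$ is even, the complement has type $\epsilon\sigma$ by (F1). If $n-d$ is odd, then $\nu_{n-d}^+=\nu_{n-d}^-$ by rescaling the form.

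Summing \eqref{prob} over $X$, and over $n$ and $\epsilon$, gives
\[ Z_{Sp}\sum_n\nu_nu^n=\frac1{1-u^2},\qquad
Z_O\sum_n(\nu_n^++\nu_n^-)u^n=\frac{1+u^e}{1-u^e}. \]
Summing with the weight $\epsilon$ and using \eqref{Z} gives $\sum_n(\nu_n^+-\nu_n^-)u^n=(u^2t^2)_\infty$. So the proportions are the numbers in \eqref{nu}.

As in Theorem \ref{chain}, the probability that the chain follows the path of $X$ telescopes to \eqref{prob}. Finally, by \eqref{nu}, $\nu_n\to(t)_\infty$ and $\nu_n^\pm\to(t)_\infty/2$ along the dimensions that occur. So \eqref{prob} tends to $M_{G,1}(X)$. Pointwise convergence to a probability measure on a countable set implies convergence in total variation.
\end{proof}

We now explain the product $D_a$ by independence. Let $\xi_1,\xi_2,\dots$ be independent, with $\mathrm{Prob}(\xi_r\ge k)=\theta_r^k$. Let $\mu$ be the partition with $\xi_r$ parts equal to $r$; it is finite almost surely. Two deterministic operations act on $\mu$ and on a current value $a$.
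\begin{itemize}
\item[$\mathsf A$:] The new value is the largest part of $\mu$, or $0$ if $\mu$ is empty. Delete one such part.
\item[$\mathsf B$:] The new value is the largest $b\equiv a\pmod 2$ such that $\mu$ has at least $\fl{b/2}$ odd parts of size at least $b-1$. Delete the $\fl{b/2}$ largest odd parts, and all even parts greater than $b$.
\end{itemize}

\begin{theorem}\label{indep}
Apply the operations in the periodic order
\[ \mathsf{ABB}\,\mathsf{ABB}\cdots\ (Sp),\qquad
\mathsf{BAB}\,\mathsf{BAB}\cdots\ (O,\ q\text{ odd}),\qquad
\mathsf{BBA}\,\mathsf{BBA}\cdots\ (O,\ q\text{ even}). \]
In the orthogonal cases, take the initial parity to be odd with probability $u^e/(1+u^e)$, independently of $\mu$. Then the values produced by $\mathsf B$ have the law of $\lambda_1',\lambda_2',\dots$ under $M_{G,u}$.

For $q$ even, declare the label of $x_{2j}$ nonzero exactly when the operation $\mathsf A$ following $\lambda_{2j}'$ leaves the value unchanged. This gives the correct joint law of the Jordan form and the set of nonzero labels.
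\end{theorem}

\begin{proof}
Call $\mu$ \emph{fresh at $a$} if, given the values so far, it has no part greater than $a$ and its multiplicities of $1,\dots,a$ have the law of $(\xi_1,\dots,\xi_a)$. Initially $\mu$ is fresh at $\infty$.

If $\mu$ is fresh at $a$, then $\mathsf A$ produces $c\le a$ with probability $\theta_cD_a/D_c$. Since geometric variables are memoryless, $\mu$ is then fresh at $c$.

If $\mu$ is fresh at $a=2n+\delta$, then $\mathsf B$ produces $b=2k+\delta$ exactly when two conditions hold. The $k$ largest odd parts must lie between $2k+2\delta-1$ and $2n+2\delta-1$, and the other odd parts must be at most $2k+2\delta-1$. An odd part $r$ has weight $u^2t^r$. So, with $z=u^2t^{1+2\delta}$, the $k$ largest odd parts have total weight
\[ z^kt^{2k(k-1)}\frac{(t^2)_n}{(t^2)_k(t^2)_{n-k}}. \]
The others are unrestricted apart from their bound, and have total weight $1/(u^2t)_{k+\delta}$. Multiplying by the normalization $(u^2t)_{n+\delta}$ gives \eqref{K1}. Thus $\mathsf B$ moves according to $K_1$ and leaves $\mu$ fresh at $b$. For $n=\infty$ the probability is $u^{-\delta}(u^2t)_\infty\,p_2(b)$.

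Iterating \eqref{split} gives $K_2(a,b)=\sum_c\theta_c(D_a/D_c)K_1(c,b)$. So $\mathsf A$ followed by $\mathsf B$ moves according to $K_2$. For $a=\infty$ it produces $b$ with probability $(u^2t)_\infty\,p_1(b)$. For finite $a$, the first equation in \eqref{split} says that the part of $K_2(a,b)$ in which $\mathsf A$ keeps the value $a$ is $\beta_{a-b}^2K_2(a,b)$. The products of these probabilities telescope to the weights in Corollary \ref{jordan}, divided by $Z_G$.
\end{proof}

\section{Diagonalization and Rogers-Ramanujan Identities}\label{rr}

Write $p_i(a;v)$, $D_a(v)$ and so on for the result of replacing $u$ by $v$. Put
\[ e_1(j)=u^jt^{\binom{j+1}2},\qquad e_2(j)=u^jt^{\binom j2},\qquad v_j=\frac1{ut^j}. \]
Let $E_i$ and $P_i$ be the diagonal matrices with entries $e_i(j)$ and $p_i(j)$. Define lower unitriangular matrices, indexed by the natural numbers, by
\[ C_i(a,j)=p_i(a-j;ut^j),\qquad
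L_1(j,b)=\frac1{D_{j-b}(v_j)},\qquad
L_2(j,b)=\frac{v_j^{\,\overline{j-b}}}{D_{j-b}(v_j)}. \]
The denominators are nonzero because $u^2t<1$.

\begin{theorem}\label{diag}
We have $L_i=C_i^{-1}$ and $T_i=C_iE_iL_{3-i}$. Consequently
\[ K_iK_{3-i}=(P_i^{-1}C_i)\ \mathrm{diag}\big(u^{2j}/q^{j^2}\big)_{j\ge0}\ (L_iP_i),\qquad i=1,2, \]
and the two outer factors are mutually inverse.
\end{theorem}

\begin{proof}
The relations $T_ip_{3-i}=p_i$ are identities of rational functions in $u$, so other values may be substituted for $u$. From the definitions,
\[ T_i(a+j,b+j;u)=e_i(j)\,T_i(a,b;ut^j). \]
Hence $T_iC_{3-i}=C_iE_i$.

Write $T_i(a,b)=e_i(a)F_i(a-b)$, where $F_i$ does not involve $u$. We have $e_i(j-y)=e_i(j)\,e_{3-i}(y;v_j)$, and therefore
\[ L_i(j,j-y)\,e_i(j-y)=e_i(j)\,p_{3-i}(y;v_j). \]
It follows that
\begin{align*}
(L_iT_i)(j,j-x)&=e_i(j)\sum_{y\le x}F_i(x-y)\,p_{3-i}(y;v_j)\\
&=e_i(j)\,\frac{p_i(x;v_j)}{e_i(x;v_j)}=e_i(j)\,L_{3-i}(j,j-x).
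\end{align*}
Thus $L_iT_i=E_iL_{3-i}$. The two intertwining relations show that $L_iC_i$ commutes with $E_1E_2$, whose diagonal entries $u^{2j}t^{j^2}$ are distinct. Being unitriangular, $L_iC_i$ is the identity. Finally $K_i=P_i^{-1}T_iP_{3-i}$.
\end{proof}

The Rogers-Selberg series \cite[Chapter 7]{A1}, in base $t^2$, is
\[ \Phi_{l,r}(x)=\frac1{(xt^2)_\infty}\sum_{n\ge0}(-1)^nx^{ln}t^{(2l+1)n(n+1)-2rn}\big(1-x^rt^{(4n+2)r}\big)\frac{(xt^2)_n}{(t^2)_n}. \]
For $1\le r\le l$, Jacobi's triple product gives
\begin{equation}\label{jtp}
\Phi_{l,r}(1)=\prod_{\substack{j\ge1\\ j\not\equiv0,\pm r\ (\mathrm{mod}\ 2l+1)}}\frac1{1-t^{2j}}.
\end{equation}
Let $Z_{G,k}=Z_G\,M_{G,u}(\lambda_1\le k)$. Its coefficient of $u^n$ is the proportion of elements with $(g-1)^k=0$ in $Sp(n,q)$, or the sum of these proportions in $O^+(n,q)$ and $O^-(n,q)$.

\begin{theorem}\label{RR}
For $k\ge1$, with every $\Phi$ evaluated at $x=qu^2$,
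\begin{align*}
Z_{Sp,k}&=\Phi_{k+1,\fl{k/2}+1},\\
Z_{O,k}&=\Phi_{k+1,\ce{k/2}+1}+u\,\Phi_{k+1,\ce{k/2}}&&(q\text{ odd}),\\
Z_{O,k}&=\Phi_{k+1,\fl{k/2}+2}+u^2\,\Phi_{k+1,\fl{k/2}}&&(q\text{ even}).
\end{align*}
In the last two lines, the two terms come from $\lambda_1'$ even and $\lambda_1'$ odd respectively.
\end{theorem}

\begin{proof}
Let $i$ be the initial kind. By Corollary \ref{jordan}, the contribution of $\lambda_1'=a$ is the $(a,0)$ entry of the $k$-fold product $T_iT_{3-i}\cdots$, multiplied by $q^a$ in the last case. By Theorem \ref{diag} this entry is
\[ \sum_jC_i(a,j)\,u^{kj}t^{kj^2/2\pm\bar kj/2}\,L_{i'}(j,0). \]
The sign is $+$ for $i=1$ and $-$ for $i=2$, and $i'\equiv i+k\pmod 2$.

By \eqref{sums}, with $u$ replaced by $ut^j$, the column sums
\[ \sum_aC_1(a,j),\qquad\sum_{\bar a=\delta}C_2(a,j),\qquad\sum_{\bar a=\delta}q^aC_1(a,j) \]
equal $1/(u^2t^{2j+1})_\infty$ times
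\begin{equation}\label{cols}
1,\qquad(ut^j)^{\overline{j-\delta}},\qquad t^{-j}(ut^j)^{2\,\overline{j-\delta}}
\end{equation}
respectively. Put $\zeta=u^2t^{4n+1}$ and $A_n=(-1)^nu^{2n}t^{3n^2}(u^2t)_n/(t^2)_n$. Reversing the factors of $D_j(v_j)$ that involve $u$ gives
\[ \frac{(u^2t)_\infty}{(u^2t^{2j+1})_\infty\,D_j(v_j)}=
\begin{cases}A_n&j=2n,\\-\zeta A_n&j=2n+1.\end{cases} \]
The double sum over $a$ and $j$ therefore converges absolutely. It equals
\[ \frac1{(u^2t)_\infty}\sum_{n\ge0}A_nu^{2kn}t^{2kn^2}\big(\gamma_{2n}-\zeta^{1+k/2}\gamma_{2n+1}\big). \]
Here $\gamma_j$ is the product of $t^{\pm\bar kj/2}$, the relevant factor in \eqref{cols}, and, if $i'=2$, the factor $v_j^{\bar j}$. In every case $\gamma_{2n}=c\,t^{-2\eta n}$ and $\gamma_{2n+1}=\gamma_{2n}\zeta^\eta$, with
\[ \begin{array}{c|ccc}
 &Sp&O,\ q\text{ odd}&O,\ q\text{ even}\\ \hline
c&1&u^\delta&u^{2\delta}\\
\eta&-\bar k/2&\bar k/2-\delta&1-2\delta-\bar k/2
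\end{array} \]
The sum is then $c\,\Phi_{k+1,\,1+k/2+\eta}(qu^2)$, term by term.
\end{proof}

At $u=q^{-1/2}$, equation \eqref{jtp} turns every nonzero term in Theorem \ref{RR} into an Andrews-Gordon product. In the symplectic case this reads as follows. The case $k=1$ is the Rogers-Ramanujan identity observed in \cite{F2}.

\begin{cor}
Let $u=q^{-1/2}$ and $r=\fl{k/2}+1$. Then
\[ M_{Sp,u}(\lambda_1\le k)=\prod_{\substack{j\ge1\\ j\equiv0,\pm r\ (\mathrm{mod}\ 2k+3)}}(1-q^{-2j}). \]
Equivalently,
\[ \sum\frac{t^{(a_1^2+\cdots+a_k^2)/2+a_1+a_3+a_5+\cdots}}{\prod_{j=1}^k(t^2)_{\fl{(a_j-a_{j+1})/2}}}
=\prod_{\substack{j\ge1\\ j\not\equiv0,\pm r\ (\mathrm{mod}\ 2k+3)}}\frac1{1-t^{2j}}, \]
where the sum is over $a_1\ge\cdots\ge a_k\ge a_{k+1}=0$ with $a_j-a_{j+1}$ even for all odd $j\le k$.
\end{cor}

\medskip
\noindent{\bf Remarks:}
\begin{enumerate}
\item At $u=1$, Theorems \ref{fixed} and \ref{RR} give the limiting law of the largest Jordan block with eigenvalue $1$. For the symplectic groups it is at most $k$ with limiting probability $(t)_\infty\Phi_{k+1,\fl{k/2}+1}(q)$. This is a rapidly convergent single sum. We do not claim that it is a product.

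\item The two orthogonal types can be separated in Theorem \ref{RR}. Repeat the proof of Corollary \ref{jordan}, weighting each orthogonal module by its type. By \eqref{twist}, the result is $\prod_jT_0(\lambda_j',\lambda_{j+1}')$ for every $q$. Its sum over $\lambda_1\le k$ is $\Phi_{k+1,k+1}(u^2)$, by Andrews' multiple series \cite{A2}.

\item The labelled chains reduce to Theorem \ref{diag} and the general linear case. For a function $f$ on states, let $f^s(a)=\sum_\sigma f(a,\sigma)$ and $f^d(a)=\sum_\sigma\sigma f(a,\sigma)$. Then $\cT_1f$ depends only on $f^s$ and $f^d$. The operator $\cT_2\cT_1$ acts on $f^s$ as $T_2T_1$, and on $f^d$ as a diagonal conjugate of $T_0^2$. On each parity class, $T_0$ is, up to normalization, the matrix diagonalized in \cite{F3}.

\item The elements for which $g-1$ has even rank form a subgroup of index two in $O^\epsilon(n,q)$. Conditioning on $a_1\equiv n\pmod 2$ in Theorem \ref{fixed} therefore describes the unipotent part of a uniform element of that subgroup.
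\end{enumerate}

\end{document}
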